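\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NP}{\mathrm{NP}}
\DeclareMathOperator{\fas}{fas}
\newcommand{\cEHZ}{c_{\mathrm{EHZ}}}
\newcommand{\permS}{\mathfrak{S}}
\newcommand{\tp}{^{\mathsf{T}}}

\begin{document}

\title{Computing the EHZ capacity of a sheared simplex is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Leipold and Vallentin proved that the Ekeland-Hofer-Zehnder capacity
  (EHZ capacity) of a simplex is $\NP$-hard to compute. We give a
  short proof of their theorem. It consists in shearing the standard
  simplex by the adjacency matrix of an arbitrary directed graph and
  reading off the size of a minimum feedback arc set from the capacity.
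\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Ekeland-Hofer-Zehnder capacity $\cEHZ$ assigns to a convex body in
$\R^{2n}$ the least action of a closed characteristic on its boundary;
for background see Hofer, Zehnder~\cite{Hofer-Zehnder-1994}. Here
$\R^{2n}$ carries the symplectic form
\[
  \omega(x,y) = x\tp J y \quad \text{with} \quad
  J = \begin{bmatrix} 0 & I_n\\ -I_n & 0 \end{bmatrix}.
\]

All we need from symplectic geometry is a formula of
Haim-Kislev~\cite[Theorem~1.1]{Haim-Kislev-2019} for this positive
number. Let $B \in \R^{k \times 2n}$ have rows $b_1, \ldots, b_k$,
which we treat as column vectors, and let $c \in \R^k$. If
$P(B,c) = \{x \in \R^{2n} : Bx \leq c\}$ is a $2n$-dimensional
polytope with $k$ facets, then
\begin{equation}
  \label{eq:HK}
  \begin{split}
    \frac{1}{2\cEHZ(P(B,c))} = \max\bigg\{ & \sum_{1 \leq j < i \leq k}
    \beta_{\sigma(i)} \beta_{\sigma(j)} \,
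    \omega(b_{\sigma(i)}, b_{\sigma(j)}) \; : \\
    & \quad \sigma \in \permS_k,\; \beta \in \R^k_+,\;
    \beta\tp c = 1,\; \beta\tp B = 0 \bigg\},
  \end{split}
\end{equation}
where $\sigma$ runs through the permutations of $\{1, \ldots, k\}$ and
$\beta$ is nonnegative. (In~\cite{Haim-Kislev-2019} the $b_i$ are unit
vectors; rescaling the $\beta_i$ gives the form above. The position of
the origin is irrelevant because $\beta\tp B = 0$.)

\smallskip

From~\eqref{eq:HK}, Leipold, Vallentin~\cite{Leipold-Vallentin-2024}
derived that the capacity is hard to compute. The purpose of this note
is a simpler proof of their theorem.

\begin{theorem}
  \label{thm:main}
  Given $\gamma \in \Q$, $B \in \Q^{k \times 2n}$, and $c \in \Q^k$
  such that $P(B,c)$ is a $2n$-dimensional polytope with $k$ facets,
  it is $\NP$-complete to decide whether $\cEHZ(P(B,c)) \leq \gamma$.
  This remains true for simplices, that is, for $k = 2n+1$.
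\end{theorem}

The idea of encoding feedback arc sets in the facet normals of a
simplex is taken from~\cite{Leipold-Vallentin-2024}. The reduction
there starts from bipartite tournaments, and so it relies on a
hardness theorem of Guo, H\"uffner,
Moser~\cite{Guo-Hueffner-Moser-2007}. Its normals need not span
$\R^{2n}$, so they are perturbed and the resulting error is rounded
away. Finally, the last facet is eliminated by an exchange argument
for Eulerian graphs due to Perrot, Van
Pham~\cite{Perrot-Van-Pham-2015}.

Our contribution is a different choice of normals. They come from a
triangular matrix with unit diagonal, which can be written down for
every directed graph. Thus we can start from Karp's original problem,
and no perturbation or rounding occurs. Eulerian graphs are not needed
either: a cyclic shift eliminates the last facet. This shift was used
by Zediker~\cite[Section~3]{Zediker-2025} in his study of the systolic
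ratio of simplices. The capacity of simplices is also the subject of
Leipold's thesis~\cite{Leipold-2026}, whose text we were not able to
consult.

\subsection{Notation for directed graphs}

Let $D = (V,A)$ be a directed graph on $V = \{1, \ldots, n\}$, with
$n \geq 1$, having no loops and no multiple arcs. Its \emph{adjacency
matrix} $M \in \{0,1\}^{n \times n}$ has $M_{ij} = 1$ exactly when
$(i,j) \in A$. A set of arcs whose deletion destroys all directed
circuits is a \emph{feedback arc set}, and $\fas(D)$ is the least size
of such a set. Karp~\cite{Karp-1972} showed that deciding
$\fas(D) \leq \delta$, for given $D$ and a natural number $\delta$, is
$\NP$-complete.

\smallskip

In a linear ordering of $V$, an arc $(i,j)$ is \emph{forward} if $i$
precedes $j$, and \emph{backward} otherwise. Every directed circuit
contains a backward arc. Conversely, after deleting a feedback arc set
one can order $V$ so that all remaining arcs are forward. This gives
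the familiar description of $\fas(D)$ as the least number of backward
arcs in an ordering of $V$. Comparing an ordering with its reverse, we
see that $\fas(D) \leq |A|/2$.

\subsection{The polynomial time reduction; Proof of
  Theorem~\ref{thm:main}}

Let $D$ and $\delta$ be an instance of Karp's problem. Replacing
$\delta$ by $\min\{\delta, \lfloor |A|/2 \rfloor\}$ does not affect
the answer, so we assume $2\delta \leq |A|$. Writing $\mathbf{e}$ for
the all-ones vector, we set
\begin{equation}
  \label{eq:construction}
  T = \begin{bmatrix} I_n & M\\ 0 & I_n \end{bmatrix},
  \qquad
  B = \begin{bmatrix} T\\ -\mathbf{e}\tp T \end{bmatrix},
  \qquad
  c = (0, \ldots, 0, 1)\tp \in \R^{2n+1}.
\end{equation}
In Sections~\ref{sec:facet} and~\ref{sec:interpretation} we show that
$P(B,c)$ is a $2n$-dimensional simplex with
\begin{equation}
  \label{eq:main}
  \cEHZ(P(B,c)) = \frac{1}{2\,(n + |A| - 2\fas(D))}.
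\end{equation}
Consequently,
\[
  \fas(D) \leq \delta
  \quad \Longleftrightarrow \quad
  \cEHZ(P(B,c)) \leq \gamma = \frac{1}{2\,(n + |A| - 2\delta)}.
\]
Since $B$, $c$, and $\gamma$ are computable in polynomial time, the
problem is $\NP$-hard for simplices. In Section~\ref{sec:certificate}
we check that it lies in $\NP$ for all polytopes. \hfill $\Box$

\section{Removing the last facet}
\label{sec:facet}

For a sequence of vectors in $\R^{2n}$ put
\[
  F(a_1, \ldots, a_m) = \sum_{1 \leq j < i \leq m} \omega(a_i, a_j),
\]
and let $\mu(T)$ be the maximum of $F$ over all orderings of the $2n$
rows of $T$.

\begin{lemma}
  \label{lem:simplex}
  The set $P(B,c)$ given by~\eqref{eq:construction} is a
  $2n$-dimensional simplex, and its EHZ capacity is $1/(2\mu(T))$.
\end{lemma}

\begin{proof}
  As $\det T = 1$, the substitution $z = -Tx$ is invertible. It turns
  $P(B,c)$ into the standard simplex
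  $\{z \in \R^{2n} : z \geq 0,\; \mathbf{e}\tp z \leq 1\}$.

  The rows of $T$ are linearly independent, so $\beta\tp B = 0$ holds
  exactly when all $\beta_i$ are equal, and then $\beta\tp c = 1$
  means $\beta = \mathbf{e}$. Hence the right-hand side
  of~\eqref{eq:HK} is the maximum of $F$ over all orderings
  $a_1, \ldots, a_{2n+1}$ of the rows of $B$.

  These rows add up to zero, so
  $\sum_{i \geq 2} \omega(a_i, a_1) = \omega(-a_1, a_1) = 0$, and
  therefore
  \[
    F(a_1, a_2, \ldots, a_{2n+1}) = F(a_2, \ldots, a_{2n+1})
    = F(a_2, \ldots, a_{2n+1}, a_1).
  \]
  Without changing $F$ we may thus shift any ordering cyclically until
  the last row of $B$ comes first, and then delete this row. Every
  ordering of the rows of $T$ arises in this way, so the maximum is
  $\mu(T)$.
\end{proof}

\begin{example}
  \label{ex:triangle}
  The directed triangle with arcs $(1,2)$, $(2,3)$, $(3,1)$ gives the
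  simplex of all $(x,y) \in \R^3 \times \R^3$ with
  \[
    x_1 + y_2 \leq 0, \quad x_2 + y_3 \leq 0, \quad x_3 + y_1 \leq 0,
    \quad y \leq 0, \quad -\mathbf{e}\tp (x + 2y) \leq 1.
  \]
\end{example}

\section{Interpretation of the maximum}
\label{sec:interpretation}

Together with Lemma~\ref{lem:simplex}, the following count
proves~\eqref{eq:main}.

\begin{lemma}
  \label{lem:count}
  We have $\mu(T) = n + |A| - 2\fas(D)$.
\end{lemma}

\begin{proof}
  Call the rows of $T$, from top to bottom,
  $u_1, \ldots, u_n, v_1, \ldots, v_n$. Their symplectic products are
  the entries of
  \[
    T J T\tp = \begin{bmatrix} M\tp - M & I_n\\ -I_n & 0 \end{bmatrix}.
  \]
  Consider any ordering of these rows, and order $V$ in the same way
  as the $u_i$. Only two kinds of pairs contribute to $F$.
  \begin{enumerate}
  \item If $u_i$ precedes $u_j$, this pair contributes
    $\omega(u_j,u_i) = M_{ij} - M_{ji}$. Altogether these pairs count
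    every forward arc with $+1$ and every backward arc with $-1$. So
    they contribute $|A| - 2r$, where $r \geq \fas(D)$ is the number
    of backward arcs.
  \item Each of the $n$ pairs $u_i$, $v_i$ contributes $+1$ if $v_i$
    precedes $u_i$, and $-1$ otherwise.
  \end{enumerate}
  Hence $F \leq n + |A| - 2\fas(D)$. Equality is attained by listing
  first all the $v_i$, and then the $u_i$ in an order with
  $r = \fas(D)$.
\end{proof}

\begin{example} (continuation of Example~\ref{ex:triangle})
  In the ordering $1,2,3$ of the triangle only the arc $(3,1)$ is
  backward, which is optimal. So
  \[
    \mu(T) = F(v_1,v_2,v_3,u_1,u_2,u_3) = 3 + (1 + 1 - 1) = 4,
  \]
  and the simplex has EHZ capacity $1/8$.
\end{example}

\section{Certifying an upper bound on the capacity}
\label{sec:certificate}

It remains to verify membership in $\NP$, which is left implicit
in~\cite{Leipold-Vallentin-2024}. Once $\sigma$ is guessed,
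\eqref{eq:HK} is a quadratic program, so membership follows from the
theorem of Vavasis~\cite{Vavasis-1990} that the following problem is
in $\NP$: Does a given rational polyhedron contain a point at which a
given rational quadratic polynomial is nonnegative? For completeness
we give the standard Lagrange multiplier argument in our case.

\smallskip

For $\gamma \leq 0$ the answer is no, so let $\gamma > 0$. Write the
objective function of~\eqref{eq:HK} as $\beta\tp Q_\sigma \beta$ with
a symmetric rational matrix $Q_\sigma$. A certificate is a permutation
$\sigma$ together with a set $S \subseteq \{1, \ldots, k\}$ such that
the linear system
\begin{equation}
  \label{eq:certificate}
  \begin{gathered}
    \beta \geq 0, \qquad \beta\tp c = 1, \qquad \beta\tp B = 0, \qquad
    \lambda \geq 1/(2\gamma),\\
    \beta_i = 0 \;\text{ for } i \notin S, \qquad
    (Q_\sigma \beta)_i = (\lambda c + Bz)_i \;\text{ for } i \in S
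  \end{gathered}
\end{equation}
has a solution $(\beta, z, \lambda) \in \R^k \times \R^{2n} \times \R$.
Solvability of a rational system of linear inequalities can be tested
in polynomial time; see Schrijver~\cite[Chapter~13]{Schrijver-1986}.

The equations in~\eqref{eq:certificate} imply
$\beta\tp Q_\sigma \beta = \beta\tp (\lambda c + Bz) = \lambda$. So a
certificate shows that the maximum in~\eqref{eq:HK} is at least
$1/(2\gamma)$, that is, $\cEHZ(P(B,c)) \leq \gamma$.

Conversely, suppose $\cEHZ(P(B,c)) \leq \gamma$. Take a maximizer
$(\sigma, \beta)$ in~\eqref{eq:HK} and let $S$ be the support of
$\beta$. If $h \in \R^k$ is supported on $S$ and satisfies
$h\tp c = 0$ and $h\tp B = 0$, then $\beta + th$ is feasible for small
$|t|$, and maximality forces $h\tp Q_\sigma \beta = 0$. Thus, on the
coordinates in $S$, the vector $Q_\sigma \beta$ agrees with a linear
combination $\lambda c + Bz$ of $c$ and the columns of $B$. As before,
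$\lambda = \beta\tp Q_\sigma \beta$, which is at least $1/(2\gamma)$.
So $(\sigma, S)$ is a certificate.

\end{document}
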